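\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\im}{{\rm im}}

\begin{document}

\title{Exact Clique Counts for Excluded Minors and Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all large $t$ we prove a sharp upper bound on the number of cliques in an $n$-vertex graph with no $K_t$ minor, and find the graphs that attain it. For such $t$ this answers a question of Wood, for which the best bound, due to Fox and Wei, was accurate to within a factor $2^{o(t)}$. We also give the exact answer for large $t$ when a $K_t$ immersion is excluded. The starting point is a stability theorem for independent sets, proved by a method of Kahn and Park.
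\end{abstract}

\maketitle

\section{Introduction}

Write $c(G)$ for the number of cliques in a graph $G$, the empty clique included. The best general bounds on $c(G)$ when a large complete graph is excluded as a minor or as an immersion are the following.

\begin{thm}[Fox-Wei \cite{FW1}]\label{thm:fw1}
If $G$ has $n$ vertices and no $K_t$ minor, then
\[ c(G)\le 3^{2t/3+o(t)}n.\]
\end{thm}

\begin{thm}[Fox-Wei \cite{FW2}]\label{thm:fw2}
If $t$ is large and $G$ has $n$ vertices and no $K_t$ immersion, then
\[ c(G)\le 2^{t+\log^2t}n.\]
\end{thm}

Here a \textit{$K_t$ immersion} is a set of $t$ vertices together with edge-disjoint paths, one joining each two of them. (This is the ``weak'' notion: the paths may pass through the $t$ vertices.)

The problem of finding the maximum of $c(G)$ over $n$-vertex graphs with no $K_t$ minor was posed by Wood \cite{W1}. Reed and Wood \cite{RW} and Norine, Seymour, Thomas and Wollan \cite{NSTW} showed that the maximum is linear in $n$. The coefficient was brought down from $2^{O(t\sqrt{\log t})}$ to $2^{O(t\log\log t)}$ by Fomin, Oum and Thilikos \cite{FOT}, and then to $2^{O(t)}$ by Lee and Oum \cite{LO}. Theorem \ref{thm:fw1} has the right exponential rate, as Wood's example $K_{2,\ldots,2}$ shows, but leaves a factor $2^{o(t)}$ undetermined. Exact answers for $t\le 9$ are in \cite{W2}, and cliques of a given size are treated in \cite{SW}.

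To state our answer, define integers $a$ and $k$ by
\[ 2t-1=3k+2a,\qquad a\in\{0,1,2\},\]
and let $Q$ be the complete multipartite graph with $k$ parts of size two and $a$ parts of size one. Its clique number is $r=k+a$. A \textit{$Q$-cockade} is a graph obtained from $K_r$ by a (possibly empty) sequence of steps, each of which identifies an $r$-clique of the current graph with an $r$-clique of a new copy of $Q$.

\begin{thm}\label{thm:minor}
If $t$ is large and $G$ has $n\ge r$ vertices and no $K_t$ minor, then
\[ c(G)\le 2^r+\frac{2^a(3^k-2^k)}{k}\,(n-r),\]
with equality iff $G$ is a $Q$-cockade.
\end{thm}

\noindent
So the bound is attained whenever $k$ divides $n-r$, and the coefficient of $n$, which has order $3^{2t/3}/t$, is exactly right.

For immersions the natural example is a clique of size $t-2$ joined completely to an independent set. We show that, as suggested in \cite{FW2}, it cannot be improved.

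\begin{thm}\label{thm:imm}
If $t$ is large and $G$ has $n\ge t-2$ vertices and no $K_t$ immersion, then
\[ c(G)\le 2^{t-2}(n-t+3).\]
This is best possible for every such $n$.
\end{thm}

To get from an exponential rate to an exact count we need to know what nearly extremal graphs look like. Let $i(H)$ be the number of independent sets in $H$, $\alpha(H)$ the size of a largest one, and $\im(H)$ the size of a largest induced matching.

\begin{thm}\label{thm:stab}
Every $N$-vertex graph $H$ has an induced subgraph consisting of $p$ disjoint edges and $q$ isolated vertices, for some $p$ and $q$ satisfying
\[ i(H)\le 3^{(N+p+q)/3}(0.97)^{N-2p}.\]
In particular, $i(H)\le 3^{(N+\alpha(H))/3}(0.97)^{N-2\im(H)}$.
\end{thm}

Section \ref{sec:prelim} collects the known results we use and two simple ways of finding clique minors. Theorems \ref{thm:stab} and \ref{thm:minor} are proved in Section \ref{sec:minor}, and Theorem \ref{thm:imm} in Section \ref{sec:imm}. Each of these two sections ends with the relevant examples.

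The proof of Theorem \ref{thm:stab} adapts the argument by which Kahn and Park \cite{KP} proved stability for the Moon-Moser and Hujter-Tuza theorems. One queries vertices of largest degree until the remaining graph is transparent, and observes that long runs contribute little. The algorithm itself goes back to Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}, and a version of it also drives \cite{FW1,FW2}. Here it supplies enough local structure that connectivity arguments can finish the count.

All of our asymptotic statements are for $t\to\infty$, uniformly in $n$, and we have not computed how large $t$ must be. Small $t$ are not settled here. Some restriction is needed in Theorem \ref{thm:minor}, since the example for Theorem \ref{thm:imm} has no $K_t$ minor and does better when $t$ is small.

\medskip\noindent
\textit{Notation.} Graphs are simple, $\log=\log_2$, and $\omega$ is clique number. For $X\sub V(G)$ we abbreviate $c(G[X])$ to $c(X)$, and call $X$ \textit{$\Delta$-dense} if each of its vertices is nonadjacent to at most $\Delta$ others in $X$. The number of edges between disjoint sets $Y$ and $Z$ is $e(Y,Z)$.

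\section{Preliminaries}\label{sec:prelim}

Part (a) of the next statement is due to Kostochka \cite{Ko} and Thomason \cite{Th}, and part (b) to DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite{DDFMMS}.

\begin{thm}\label{thm:deg}~
\begin{enumerate}
\item[{\rm (a)}] A graph with no $K_t$ minor has a vertex of degree $O(t\sqrt{\log t})$.
\item[{\rm (b)}] A graph with no $K_t$ immersion has a vertex of degree less than $200t$.
\end{enumerate}
\end{thm}

Let $T(N,s)$ be the complete $s$-partite graph on $N$ vertices with parts as equal as possible. We use Zykov's extension \cite{Zy} of Tur\'an's theorem in the following form.

\begin{thm}\label{thm:zykov}
If $F$ has $N\ge s$ vertices and $\omega(F)\le s$, then $c(F)\le c(T(N,s))$, with equality only for $F\cong T(N,s)$.
\end{thm}

A \textit{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edges between $A\sm B$ and $B\sm A$. Its \textit{order} is $|A\cap B|$. If $(A,B)$ and $(C,D)$ are separations, then so are
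\begin{equation}\label{corners}
(A\cap C,B\cup D)\quad\mbox{and}\quad(A\cup C,B\cap D),
\end{equation}
and the orders of these two have the same sum as those of the original two.

An \textit{$X$-$Y$ path} meets $X$ in exactly its first vertex and $Y$ in exactly its last, and may consist of a single vertex. Let $\nu(X,Y)$ be the largest number of disjoint $X$-$Y$ paths. By Menger's theorem this is the least order of a separation $(A,B)$ with $X\sub A$ and $Y\sub B$. We also recall that gluing two graphs with no $K_t$ minor along a clique gives a graph with no $K_t$ minor.

The following is a slight variant of a lemma from \cite{FW1}.

\begin{prop}\label{prop:dense}
Let $F$ have $N$ vertices and no $K_t$ minor. Suppose that in the complement of $F$ each vertex has at most $D$ others within distance two. Then $N+\omega(F)\le 2t+2D$, and if $N\ge t+2D$ then $N+\omega(F)\le 2t-1$.
\end{prop}

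\begin{proof}
Since $\omega(F)<t$, we may assume $N\ge t+2D$. Let $K$ be a largest clique and $R=V(F)\sm K$, so $|R|\ge 2D+1$. Form a graph on $R$ by joining two vertices when their distance in the complement of $F$ exceeds two. Its minimum degree is at least $(|R|-1)/2$, so by Dirac's theorem it has a Hamilton path, and hence a matching of size $\lfloor |R|/2\rfloor$. Each edge of the matching is an edge of $F$ whose ends together dominate $F$. Contracting these edges gives a clique of size $\lfloor (N+\omega(F))/2\rfloor$, which must be less than $t$.
\end{proof}

Call $W\sub V(G)$ a \textit{$(p,q)$-set} if $G[W]$ is complete multipartite, with $p$ parts of size two (the \textit{pairs} of $W$) and $q$ parts of size one. A $(p,0)$-set is an \textit{octahedron}.

\begin{prop}\label{prop:pairs}
Let $W$ be a $(p,q)$-set in a graph $G$ with no $K_t$ minor.
\begin{enumerate}
\item[{\rm (a)}] If $m$ of the pairs can be joined by paths whose interiors are disjoint from each other and from $W$, then $3p+2q+m\le 2t-1$.
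\item[{\rm (b)}] If $3p\ge 1.9t$, and $U$ is a set of vertices outside $W$ each having at most $t/10$ nonneighbors in $W$, then $3p+2q+|U|\le 2t-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Contract each path to an edge. Then pick one vertex from each of the other $p-m$ pairs, and contract $\lfloor (p-m)/2\rfloor$ disjoint edges among the picked vertices. This produces a clique of size
\[ q+2m+(p-m)+\lfloor (p-m)/2\rfloor=\lfloor (3p+2q+m)/2\rfloor.\]

(b) Let $m=2t-3p-2q$, so $1\le m\le t/10$. Each vertex of $U$ is adjacent to both vertices of at least $p-t/10\ge m$ pairs. If $|U|\ge m$, we can therefore join $m$ pairs through distinct vertices of $U$, contradicting (a).
\end{proof}

\section{Proofs of Theorems \ref{thm:stab} and \ref{thm:minor}}\label{sec:minor}

\subsection{Algorithm}\label{alg}

We are given a graph $H$ with ordered vertex set, and a stopping rule depending only on the current set $X$. For an independent set $I$, start with $X=V(H)$ and repeat the following until the rule applies.

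\begin{enumerate}\setlength\itemsep{.5em}
\item Choose a vertex $x$ of largest degree in $H[X]$, using the order to break ties.
\item If $x\in I$, record a $1$ and remove $x$ and its neighbors from $X$.
\item If $x\notin I$, record a $0$ and remove $x$ from $X$.
\end{enumerate}

Let $\xi$ be the recorded word, $J$ the set of chosen vertices that were in $I$, and $X^*$ the final $X$. Either of $\xi$ and $J$ determines the whole run, and no possible $\xi$ is a prefix of another. Also $I\sm X^*=J$, and the vertices of $J$ are isolated in $H[J\cup X^*]$. It follows that
\begin{equation}\label{isum}
i(H)=\sum_\xi i(H[X^*]).
\end{equation}

We record the standard consequence for cliques.

\begin{lemma}\label{lem:cont}
For any $N$-vertex graph $F$ and $\Delta\ge1$, there is a family of at most $(N+1)^{N/\Delta}$ sets, each $\Delta$-dense, such that every clique of $F$ lies in one of them.
\end{lemma}

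\begin{proof}
Run the algorithm on the complement $H$ of $F$, stopping when $H[X]$ has maximum degree at most $\Delta$. Then $|J|\le N/\Delta$, and the sets $J\cup X^*$ are as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

Let $\theta=3^{1/3}$ and $\kappa=0.97$, and set
\[ w_0=(\theta\kappa)^{-1}~(\approx 0.715),\qquad w_1=\theta^{-1}(\theta\kappa)^{-3}~(\approx 0.253).\]
We use the inequalities $w_0+w_1<1$ and $2<\theta^2\kappa$.

Run the algorithm until $H[X]$ has maximum degree at most one. Consider a word $\xi$ with $z$ zeros and $s$ ones, and let $\rho=N-|X^*|$. Each $1$ removes at least three vertices, so $\rho\ge z+3s$.

Say $H[X^*]$ has $p$ edges and $q_0$ isolated vertices. Then $H[J\cup X^*]$ has $p$ edges and $q=q_0+s$ isolated vertices, and
\[ 3p+2q_0=N+p+q-\rho-s,\qquad \rho+q_0=N-2p.\]
Therefore
\begin{align*}
i(H[X^*])=3^p2^{q_0}\le\theta^{3p+2q_0}\kappa^{q_0}
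&=\theta^{N+p+q}\kappa^{N-2p}\cdot(\theta\kappa)^{-\rho}\theta^{-s}\\
&\le\theta^{N+p+q}\kappa^{N-2p}\cdot w_0^zw_1^s.
\end{align*}
Since no $\xi$ is a prefix of another, $\sum_\xi w_0^zw_1^s\le1$. So by (\ref{isum}) the theorem holds with the subgraph $H[J\cup X^*]$ from a run that maximizes $\theta^{N+p+q}\kappa^{N-2p}$. \qed

\subsection{Proof of Theorem \ref{thm:minor}}

In this section $G$ has no $K_t$ minor, and
\[ f=c(Q)=2^a3^k,\qquad b=(f-2^r)/k.\]
The bound to be proved is $2^r+b(n-r)$. Note that $f\le\theta^{2t-1}\le 2f$.

Here is the plan. By Theorem \ref{thm:stab}, a dense set with anything like $f$ cliques is nearly an octahedron on $4t/3$ vertices. Two such sets either almost coincide or are separated by about $2t/3$ vertices, since otherwise one of them could be used to supply missing edges of the other. So nearly all cliques lie in ``clusters'' arranged in a tree-like way. We then remove the private vertices of a cluster at a leaf, and show that this destroys at most $b$ cliques per vertex.

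We start with the structure of a single dense set.

\begin{lemma}\label{lem:local}
Let $1\le\ell\le t^{3/4}$. Suppose $X\sub V(G)$ is $(t/10)$-dense, $|X|\le t\log t$ and $c(X)\ge2^{-\ell}f$. Then $X$ contains an octahedron with $p$ pairs, where
\[ 1\le 2t-3p=O(\ell)\quad\mbox{and}\quad |X|-2p=O(\ell).\]
\end{lemma}

\begin{proof}
We first get this with $t^{3/4}$ in place of $\ell$. Lemma \ref{lem:cont} gives a $t^{1/3}$-dense set $C\sub X$ with $c(C)\ge2^{-2t^{3/4}}f$. By Proposition \ref{prop:dense},
\[ |C|+\omega(G[C])\le 2t+2t^{2/3}.\]
So Theorem \ref{thm:stab}, applied to the complement of $G[C]$, yields an octahedron in $C$ with $p_0$ pairs, where $|C|-2p_0=O(t^{3/4})$. Since $c(C)\le3^{p_0}2^{|C|-2p_0}$, we have $3p_0\ge2t-O(t^{3/4})$. Now Proposition \ref{prop:pairs}(b) gives $|X|-2p_0<2t-3p_0$. Thus, with $N=|X|$,
\begin{equation}\label{rough}
N=4t/3+O(t^{3/4}),\qquad N+\omega(G[X])\le2t+O(t^{3/4}).
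\end{equation}

Next apply Theorem \ref{thm:stab} to the complement of $G[X]$, obtaining a $(p,q)$-set $W\sub X$ with
\begin{equation}\label{second}
2^{-\ell}f\le\theta^{N+p+q}\kappa^{N-2p}.
\end{equation}
As $p+q\le\omega(G[X])$, (\ref{rough}) and (\ref{second}) imply $N-2p=O(t^{3/4})$. We may therefore use Proposition \ref{prop:pairs}(b) with $U=X\sm W$, which gives $N+p+q\le2t-1$. Putting this back in (\ref{second}) yields $N-2p=O(\ell)$. Finally, $2^{-\ell}f\le3^p2^{N-2p}$ gives $2t-3p=O(\ell)$, and $3p\le N+p+q<2t$.
\end{proof}

From now on let $\Delta=t^{0.9}$ and $L=t^{0.2}$. Call $X\sub V(G)$ \textit{solid} if it is $2\Delta$-dense, $|X|\le t\log t$ and $c(X)\ge2^{-2L}f$. By Lemma \ref{lem:local}, a solid $X$ contains an octahedron $W_X$ with
\begin{equation}\label{solid}
|X\sm W_X|=O(L),\qquad |X|=4t/3+O(L).
\end{equation}
After deletion of fewer than $t$ vertices, $G[X]$ is still nonempty and connected. So for any separation $(A,B)$ of order less than $t$, exactly one of $A$ and $B$ contains $X$.

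\begin{lemma}\label{lem:two}
If $X$ and $Y$ are solid, then $|Y\sm X|=O(L)$ or $\nu(X,Y)\le2t/3+O(L)$.
\end{lemma}

\begin{proof}
Suppose $|Y\sm X|\ge ML$ and there are at least $2t/3+ML$ disjoint $X$-$Y$ paths, where $M$ is a large constant. Let $W_X$ have $p$ pairs and set $m=2t-3p$, so $1\le m=O(L)$.

All but $O(L)$ of the paths start in $W_X$ and end in $W_Y$, so at least $p+m$ of them do. Among these are $2m$ paths whose first vertices form $m$ pairs of $W_X$. Since $|W_Y\sm X|\ge5m$, there are $m$ vertices of $W_Y\sm X$ that are distinct from, and adjacent to, the last vertices of all $2m$ paths. Using one of them for each pair, we join $m$ pairs of $W_X$ by paths with disjoint interiors outside $X$. This contradicts Proposition \ref{prop:pairs}(a).
\end{proof}

Using Theorem \ref{thm:deg}(a), order $V(G)$ so that each vertex $v$, together with its later neighbors, forms a set of size at most $t\log t$. Apply Lemma \ref{lem:cont} to this set. We get at most $2^L$ sets, the \textit{containers} for $v$, which are $\Delta$-dense and cover all cliques with first vertex $v$.

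Say two solid containers are equivalent if they share at least $t$ vertices. Since $\nu(C,C')\ge|C\cap C'|$, Lemma \ref{lem:two} shows that equivalent containers differ in $O(L)$ vertices. So this is indeed an equivalence relation. A \textit{cluster} is the union of an equivalence class, and a nonempty clique is \textit{stray} if it lies in no cluster.

\begin{lemma}\label{lem:clusters}~
\begin{enumerate}
\item[{\rm (a)}] Every cluster is solid.
\item[{\rm (b)}] Distinct clusters $X,Y$ satisfy $\nu(X,Y)\le2t/3+O(L)$.
\item[{\rm (c)}] Any $A\sub V(G)$ contains at most $2^{-L}f|A|$ stray cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ belong to the class whose union is $X$. Each vertex of $X$ has at most $\Delta+O(L)$ nonneighbors in $W_C$, so $|X\sm W_C|=O(L)$ by Proposition \ref{prop:pairs}(b). Thus every container in the class misses only $O(L)$ vertices of $X$, and (a) follows.

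It also follows that distinct clusters share at most $t+O(L)$ vertices, so (b) is given by (\ref{solid}) and Lemma \ref{lem:two}. For (c), a stray clique with first vertex $v$ lies in a container for $v$ that is not solid, and such a container has fewer than $2^{-2L}f$ cliques.
\end{proof}

The next lemma finds a leaf. It is an instance of the uncrossing that underlies tree-decompositions of graphs into highly connected pieces (see e.g.\ \cite{CDHS}).

\begin{lemma}\label{lem:leaf}
If there are at least two clusters, then there are distinct clusters $X,Y$ and a separation $(A,B)$ of order $\nu(X,Y)$ such that $X\sub A$ and all other clusters lie in $B$.
\end{lemma}

\begin{proof}
Consider all choices of distinct clusters $X,Y$ and a separation $(A,B)$ of order $\nu(X,Y)$ with $X\sub A$ and $Y\sub B$. Take one for which $A$ contains the fewest clusters.

Suppose $A$ contains distinct clusters $X_1,X_2$, and let $(C,D)$ be a separation of order $\nu(X_1,X_2)$ with $X_1\sub C$ and $X_2\sub D$. By symmetry we may assume $Y\sub D$. The second separation in (\ref{corners}) then has $X$ on one side and $Y$ on the other, so its order is at least that of $(A,B)$. Hence the first has order at most $\nu(X_1,X_2)$. But $X_1\sub A\cap C$ and $X_2\sub B\cup D$, so it is one of the separations under consideration. Since $X_2\not\sub C$, this contradicts our choice.
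\end{proof}

For clusters that are close to extremal, the error terms disappear.

\begin{lemma}\label{lem:rich}
Let $X$ be a cluster with $c(X)\ge0.9f$. Let $S$ be either empty or, for some other cluster $Y$, the set of first vertices of $\nu(X,Y)$ disjoint $X$-$Y$ paths. Let $F$ be obtained from $G[X]$ by making $S$ a clique. Then $S$ contains at most $t/3+o(t)$ nonedges of $G$, and
\[ |X|\ge2k+a,\qquad |S|\le r,\qquad c(F)\le f.\]
If $|X|=2k+a$ and $c(F)=f$, then $F\cong Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local} with $\ell=1$, all but $O(1)$ vertices of $X$ form an octahedron. So the number of nonedges in $S$ is at most $|S|/2+O(\Delta)\le t/3+o(t)$. Moreover, in the complement of $G[X]$ the vertices of the octahedron have degree $O(1)$ and the others have degree at most $2\Delta$. So each vertex has $O(\Delta)$ others within distance two there, and the same holds in the complement of $F$.

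We claim that $F$ is a minor of $G$. We may assume $S\ne\emptyset$. The family of paths is as large as possible, so each vertex of $X\cap Y$ is one of the paths. Hence at least $|Y|-\nu(X,Y)\ge2t/3-O(L)$ vertices of $Y$ are outside $X$ and on no path, and any two vertices of $Y$ have at least $2t/3-o(t)$ common neighbors among these. For each nonedge in $S$, choose such a common neighbor of the last vertices of the two corresponding paths, using a new vertex each time. Contracting the paths, and then an edge at each chosen vertex, proves the claim.

Now write $|X|=2k+a+j$, so $|j|=O(L)$. Proposition \ref{prop:dense} gives
\[ |S|\le\omega(F)\le2t-1-|X|=r-j.\]
If $j\le0$, then $T(|X|,r-j)$ has $a-3j$ parts of size one and $k+2j$ of size two. If $j\ge1$, it has $3j-a$ parts of size three and $k+2a-4j$ of size two. So by Theorem \ref{thm:zykov},
\[ c(F)\le\begin{cases}(8/9)^{|j|}f&\mbox{if }j\le0,\\[2pt] (9/8)^a(64/81)^jf&\mbox{if }j\ge1.\end{cases}\]
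Both expressions are at most $f$, and $c(F)\ge0.9f$ forces $j\ge0$. The last assertion is the case of equality in Theorem \ref{thm:zykov}, since $Q=T(2k+a,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
We use induction on $n$, the case $n=r$ being trivial. Let $n>r$, let $G$ maximize $c(G)$ among $n$-vertex graphs with no $K_t$ minor, and suppose
\begin{equation}\label{assume}
c(G)\ge2^r+b(n-r).
\end{equation}
Since cockades give equality (see Section \ref{tight1}), it is enough to show that $G$ is a $Q$-cockade. Write $c^*(P)$ for the number of cliques that meet $P$. By (\ref{assume}) and induction,
\begin{equation}\label{min}
c^*(P)\ge b|P|\quad\mbox{whenever }|P|\le n-r.
\end{equation}

If there is no cluster, then Lemma \ref{lem:clusters}(c) gives $c(G)\le1+2^{-L}fn$. This contradicts (\ref{assume}), because $n\le t(n-r)$ and $b\ge f/t$.

If there is exactly one cluster $X$, let $(A,B)=(V(G),\emptyset)$. Otherwise take $X$, $Y$ and $(A,B)$ from Lemma \ref{lem:leaf}. In either case let $Z=A\sm(B\cup X)$. A clique meeting $Z$ is stray and lies in $A$, and $|A|\le|Z|+3t$. So
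\[ c^*(Z)\le2^{-L}f(|Z|+3t),\]
and (\ref{min}) forces $Z=\emptyset$.

When there is just one cluster, this says $V(G)=X$. Then (\ref{solid}) and (\ref{assume}) give $c(X)\ge(1-o(1))f$, so Lemma \ref{lem:rich} (with $S=\emptyset$) gives $n\ge r+k$ and $c(G)\le f$. As $f=2^r+bk$, (\ref{assume}) makes both of these equalities, and $G\cong Q$.

We may now assume there are at least two clusters. Let $P=A\sm B$, so $P=X\sm B$ and $|P|\le n-|Y|\le n-r$. Every clique meeting $P$ lies in $X$ or is a stray clique in $A$. Thus
\begin{equation}\label{Pbounds}
|P|\ge|X|-\nu(X,Y),\qquad b|P|\le c^*(P)\le c(X)+3t2^{-L}f.
\end{equation}
The first inequality gives $|P|\ge(1-o(1))k$, and then the second gives $c(X)\ge0.9f$. So Lemma \ref{lem:rich} applies, with $S$ the set of first vertices of $\nu(X,Y)$ disjoint $X$-$Y$ paths. It yields $c(X)\le f$ and
\[ |P|\ge|X|-|S|\ge(2k+a)-r=k.\]
On the other hand, $b(k+1)\ge(1+\frac1{2k})f$, so (\ref{Pbounds}) rules out $|P|\ge k+1$. It follows that
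\[ |P|=k,\qquad |X|=2k+a,\qquad |S|=r,\qquad A\cap B\sub X.\]

Each of the $r$ paths meets $A\cap B$, and can do so only in its first vertex. So $A\cap B=S$ and $A=X$. With $F$ as in Lemma \ref{lem:rich}, we conclude that
\[ bk\le c^*(P)\le c(F)-2^r\le f-2^r=bk.\]
Hence $F\cong Q$. Also $c(G-P)\ge2^r+b(n-k-r)$, so $G-P$ is a $Q$-cockade by induction.

It remains to see that $S$ is a clique of $G$. Since $F\cong Q$, any two vertices of $S$ have at least $k-2$ common neighbors in $P$, and this exceeds the number of nonedges in $S$. So the graph obtained from $G-P$ by making $S$ a clique is a minor of $G$. Gluing it to $F$ along $S$ gives a graph on $V(G)$ that contains $G$ and has no $K_t$ minor. By the maximality of $c(G)$ this graph is $G$ itself, and $G$ is a $Q$-cockade.
\end{proof}

\subsection{Tightness}\label{tight1}

In a $K_t$ minor of $Q$, the branch sets consisting of one vertex would form a clique. So the minor would need at least $2t-r=2k+a+1$ vertices, which is more than $Q$ has. Hence no $Q$-cockade has a $K_t$ minor. Each step in the construction of a cockade adds $k$ vertices and $f-2^r$ cliques, so every cockade gives equality in Theorem \ref{thm:minor}.

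\section{Proof of Theorem \ref{thm:imm}}\label{sec:imm}

\subsection{Proof}

Let $G$ be a counterexample with as few vertices as possible, and write $V=V(G)$. The bound is $2^n$ for $n=t-2$ and $n=t-1$, so $n\ge t$. By minimality, every vertex lies in more than $2^{t-2}$ cliques. In particular,
\begin{equation}\label{mindeg}
\mbox{every vertex of $G$ has degree at least $t-1$.}
\end{equation}
Since $G\neq K_t$, this gives $n\ge t+1$.

This time the algorithm shows that many vertices lie in cliques of size nearly $t$. Minimality makes $G$ so well connected that one of these cliques can be completed to an immersion.

Let $j=\lceil\log^3t\rceil$, and call a clique \textit{big} if it has exactly $t-j$ vertices.

\begin{lemma}\label{lem:big}
At least $t+1$ vertices lie in big cliques.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:deg}(b), $G$ has fewer than $200tn$ edges. So at least half of its vertices have degree at most $800t$, and all of them do if $n\le800t$. It is enough to show that each such vertex $v$ lies in a big clique.

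First, no set $X$ with $|X|>t$ is $d$-dense for $d=(|X|-t)/4$. If it were, we could choose any $t$ vertices of $X$ and join their nonadjacent pairs, one at a time, by edge-disjoint paths of length two through the other $4d$ vertices. Indeed, for a given pair, missing edges rule out at most $2d$ middle vertices and edges already used rule out fewer than $2d$.

Now run the algorithm of Section \ref{alg} on the complement $H$ of the graph induced by the neighbors of $v$, stopping when $|X|\le t$. By the previous paragraph, each recorded $1$ reduces $|X|-t$ by at least a quarter. So $|J|=O(\log t)$, and there are $2^{O(\log^2t)}$ possible runs. Since $i(H)>2^{t-2}$, (\ref{isum}) gives a run with
\[ i(H[X^*])\ge2^{t-O(\log^2t)}.\]

If a largest matching in $H[X^*]$ has $m$ edges, then $i(H[X^*])\le2^{|X^*|}(3/4)^m$. So $t-|X^*|$ and $m$ are both $O(\log^2t)$. The vertices of $X^*$ missed by the matching form, together with $v$, a clique of $G$ with at least $t-j$ vertices.
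\end{proof}

\begin{lemma}\label{lem:sep}
For $\sigma\ge100$, there is no partition $V=Y\cup S\cup Z$ with
\[ |S|\le t-\sigma,\qquad |Y|,|Z|\ge\sigma/10,\qquad e(Y,Z)\le\sigma^2/100.\]
\end{lemma}

\begin{proof}
Given such a partition, move to $S$ all vertices that are incident with at least $\sigma/4$ of the edges between $Y$ and $Z$. At most $0.08\sigma$ vertices move, so afterwards $|S|\le t-0.92\sigma$ and $|Y|,|Z|\ge2$.

A clique containing $y\in Y$ and $z\in Z$ lies in the union of $S$, the neighbors of $y$ in $Z$ and the neighbors of $z$ in $Y$. So the number of cliques meeting both $Y$ and $Z$ is at most
\[ \sigma^22^{t-0.92\sigma+\sigma/2}\le2^{t-2}.\]
With $n_1=|Y\cup S|$ and $n_2=|Z\cup S|$, minimality of $G$ now gives
\[ 2^{2-t}c(G)\le\max\{n_1-t+3,1\}+\max\{n_2-t+3,1\}+1.\]
The right side is at most $n-t+3$, because $n_1+n_2\le n+t-4$, $n_1,n_2\le n-2$ and $n\ge t$. This is a contradiction.
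\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imm}]
We will choose a set $B$ of $t$ vertices and join its nonadjacent pairs by edge-disjoint trails that use no edges of $G[B]$. This gives a $K_t$ immersion, and so a contradiction.

For $v\in B$, let $\delta(v)$ be the number of other vertices of $B$ not adjacent to $v$. For $X\sub V$, let $\delta(X)=\sum_{v\in X\cap B}\delta(v)$. By (\ref{mindeg}),
\begin{equation}\label{inside}
e(X,V\sm B)\ge\delta(X)\quad\mbox{for all }X\sub B.
\end{equation}

\medskip\noindent
\textit{Case 1: $|K\sm K'|\le j^4$ for all big cliques $K,K'$.}

Fix a big clique $K$. By Lemma \ref{lem:big}, there are $j+1$ vertices outside $K$ that have at most $j^4$ nonneighbors each in $K$. Call one of them $z$, and add the others to $K$ to form $B$. Then $\delta(B)\le4j^5$.

It suffices to find edge-disjoint paths in $G'=G-E(G[B])$, all ending at $z$, with $\delta(v)$ of them starting at each $v\in B$. These can then be paired at $z$. If there are no such paths, the max-flow min-cut theorem gives a set $X\not\ni z$ with fewer than $\delta(X)$ edges of $G'$ leaving it. Let
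\[ Y=X\sm B,\qquad S=X\cap B,\qquad Z=V\sm X.\]

We have $e(Y,Z)\le4j^5$. Counting edges at $z$ gives $|S|\le4j^5+j^4+j$, so $|Z|\ge|B\sm S|\ge t/2$. By (\ref{inside}), $Y\ne\emptyset$, and (\ref{mindeg}) applied to a vertex of $Y$ then gives $|Y|\ge t/2$. This contradicts Lemma \ref{lem:sep} with $\sigma=t/2$.

\medskip\noindent
\textit{Case 2: there are big cliques $K,K'$ with $s=|K\sm K'|>j^4$.}

Split $K'\sm K$ into sets $W$ and $R$ of sizes $j$ and $s-j$, and let $B=K\cup W$ and $K_0=K\sm K'$. All nonedges of $B$ lie between $W$ and $K_0$. So $\delta$ is at most $j$ on $K_0$, at most $s$ on $W$, and zero on the rest of $B$.

Let $G'$ be obtained from $G$ by deleting the edges inside $B$ and those inside $R$. We claim that $G'$ has edge-disjoint paths from $B$ to $R$, with $\delta(v)$ starting at each $v\in B$ and at most $\lfloor s/8\rfloor$ ending at each vertex of $R$.

If not, the max-flow min-cut theorem gives $X\sub V$ with
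\begin{equation}\label{cut}
e_{G'}(X,V\sm X)+\lfloor s/8\rfloor|X\cap R|<\delta(X).
\end{equation}
As $\delta(X)\le2js$, we have $|X\cap R|\le17j$. So each vertex of $X\cap W$ has at least $s-18j$ neighbors in $R\sm X$. Let $m$ be the number of edges of $G'$ leaving $X$, not counting those from $X\cap W$ to $R\sm X$, and let $h=|X\cap K_0|$. Then (\ref{cut}) gives
\begin{equation}\label{cut2}
m+\lfloor s/8\rfloor|X\cap R|<jh+18j^2.
\end{equation}

Suppose first that $h\ge800j$. Let
\[ Y=(X\cap K_0)\cup(X\sm(B\cup R)),\qquad Z=V\sm(X\cup B),\]
and let $S$ consist of the remaining vertices. Then
\[ |S|\le t-h+17j,\qquad |Y|\ge h,\qquad |Z|\ge s-18j,\qquad e(Y,Z)\le m\le2jh.\]
Since $h\le s$, this contradicts Lemma \ref{lem:sep} with $\sigma=h/2$.

So $h<800j$. Now (\ref{cut2}) gives $m<818j^2$ and, as $s>j^4$, also $X\cap R=\emptyset$. Let $Y=X\sm B$, $S=X\cap B$ and $Z=V\sm X$. Then
\[ |S|\le t-s+h\le t-s/2,\qquad R\sub Z,\qquad e(Y,Z)\le m.\]
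By (\ref{inside}) and (\ref{cut}), $Y\ne\emptyset$, so (\ref{mindeg}) gives $|Y|\ge t-1-|S|-m\ge s/4$. This contradicts Lemma \ref{lem:sep} with $\sigma=s/2$, and proves the claim.

Assign to each nonedge of $B$ two of the paths, one starting at each of its ends, so that every path is used once. Whenever these two paths end at different vertices of $R$, we must still link their ends. There are at most $js$ links to make. We make them one at a time, by edge-disjoint paths of length two in the clique $R$, never choosing a middle vertex that has already served as one at least $s/16$ times.

This rule excludes at most $16j$ vertices. It also ensures that no vertex of $R$ is ever incident with more than $s/4+2$ used edges of $G[R]$. So at each step at most
\[ 16j+2(s/4+2)+2<|R|\]
middle vertices are unavailable, and all the links can be made.
\end{proof}

\subsection{Tightness}

Join a clique of size $t-2$ completely to an independent set of size $n-t+2$. At most $t-2$ vertices have degree at least $t-1$, so there is no $K_t$ immersion. A clique consists of any subset of the first part together with at most one vertex of the second, so there are exactly $2^{t-2}(n-t+3)$ cliques.

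\begin{thebibliography}{99}

\bibitem{CDHS} J. Carmesin, R. Diestel, F. Hundertmark and M. Stein, Connectivity and tree structure in finite graphs, \textit{Combinatorica} \textbf{34} (2014).

\bibitem{DDFMMS} M. DeVos, Z. Dvo\v{r}\'ak, J. Fox, J. McDonald, B. Mohar and D. Scheide, A minimum degree condition forcing complete graph immersion, \textit{Combinatorica} \textbf{34} (2014).

\bibitem{FOT} F. V. Fomin, S. Oum and D. M. Thilikos, Rank-width and tree-width of $H$-minor-free graphs, \textit{European J. Combin.} \textbf{31} (2010).

\bibitem{FW1} J. Fox and F. Wei, On the number of cliques in graphs with a forbidden minor, \textit{J. Combin. Theory Ser. B} \textbf{126} (2017).

\bibitem{FW2} J. Fox and F. Wei, On the number of cliques in graphs with a forbidden subdivision or immersion, \textit{SIAM J. Discrete Math.} \textbf{34} (2020).

\bibitem{KP} J. Kahn and J. Park, Stability for maximal independent sets, \textit{Electron. J. Combin.} \textbf{27} (2020).

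\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \textit{Discrete Math.} \textbf{41} (1982).

\bibitem{Ko} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \textit{Combinatorica} \textbf{4} (1984).

\bibitem{LO} C. Lee and S. Oum, Number of cliques in graphs with a forbidden subdivision, \textit{SIAM J. Discrete Math.} \textbf{29} (2015).

\bibitem{NSTW} S. Norine, P. Seymour, R. Thomas and P. Wollan, Proper minor-closed families are small, \textit{J. Combin. Theory Ser. B} \textbf{96} (2006).

\bibitem{RW} B. Reed and D. R. Wood, A linear-time algorithm to find a separator in a graph excluding a minor, \textit{ACM Trans. Algorithms} \textbf{5} (2009).

\bibitem{Sap} A. A. Sapozhenko, On the number of independent sets in extenders, \textit{Diskret. Mat.} \textbf{13} (2001).

\bibitem{SW} R. Shi and F. Wei, Extremal number of cliques of given orders in graphs with a forbidden clique minor, preprint (2024).

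\bibitem{Th} A. Thomason, An extremal function for contractions of graphs, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{95} (1984).

\bibitem{W1} D. R. Wood, On the maximum number of cliques in a graph, \textit{Graphs Combin.} \textbf{23} (2007).

\bibitem{W2} D. R. Wood, Cliques in graphs excluding a complete graph minor, \textit{Electron. J. Combin.} \textbf{23} (2016).

\bibitem{Zy} A. A. Zykov, On some properties of linear complexes, \textit{Mat. Sbornik} \textbf{24} (1949).

\end{thebibliography}

\end{document}
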